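\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assinner}{Assumption}
\newenvironment{assumption}[1]
 {\renewcommand{\theassinner}{#1}\assinner}{\endassinner}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\partial}
\newcommand{\dist}{\mathfrak{d}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dH}{\,\mathrm{d}\mathcal{H}^{d-1}}
\newcommand{\K}{\mathcal{K}}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title[A short proof of boundary attainment]{A short proof of boundary attainment in variational problems with linear growth}
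\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Meyer proved that minimizers of relaxed convex functionals with linear growth attain $BV$ and fractional Sobolev data on suitably curved parts of the boundary. We give a short proof of his scalar and vectorial theorems, both from the same argument. It consists of one variation in a thin boundary layer, one integration by parts, and Fatou's lemma. No duality theory, Anzellotti pairing or covering theorem is involved.

The proof also removes the assumption that the minimizer is square integrable. In the scalar case it allows data in $W^{\alpha,p}$ with $\alpha p>1$ instead of $\alpha p\geq2$, and for systems it replaces uniform convexity of the boundary by a mean curvature condition.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^d$ be a bounded Lipschitz domain and let $f:\overline\Omega\times\R^{n\times d}\to\R$ be convex in its second argument, with
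\begin{equation}\label{growth}
C_1^{-1}|\xi|-C_1\leq f(x,\xi)\leq C_1(|\xi|+1).
\end{equation}
A sequence minimizing $\int_\Omega f(x,\D v)\dx$ under the condition $v=u_0$ on $\de\Omega$ may lose its boundary values in the limit. One therefore works on $BV(\Omega,\R^n)$ with the relaxed functional
\begin{equation}\label{F}
\mathcal F(v)=\int_\Omega f(x,\nabla v)\dx+\int_\Omega f^\infty(x,\D^sv)+\int_{\de\Omega}f^\infty(x,(u_0-v)\otimes\nu)\dH .
\end{equation}
Here $\D v=\nabla v\,\mathcal L^d+\D^sv$ is the Lebesgue decomposition, $\nu$ is the outer normal, and $f^\infty(x,\xi)=\lim_{t\to\infty}f(x,t\xi)/t$. In \eqref{F} a deviation from $u_0$ is only penalized, and the question is whether minimizers have trace $u_0$ all the same.

For continuous data the answer is governed by the mean curvature of $\de\Omega$. For $f=\sqrt{1+|\xi|^2}$ this goes back to Jenkins and Serrin \cite{JS} and Miranda \cite{Mir}, see also \cite{Giu}. For $f=|\xi|$ it is due to Sternberg, Williams and Ziemer \cite{SWZ}, and for $x$-dependent norms to Jerrard, Moradifam and Nachman \cite{JMN}. Barriers have recently been applied to further scalar integrands in \cite{BF,CLL}. Data which are only integrable need not be attained \cite{BM,ST}. In between, G\'orny treated the least gradient problem with $BV$ data in the plane \cite{Go18} and with almost everywhere continuous data \cite{Go21}.

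The work closest to ours is that of Meyer \cite{Mey}. He obtained attainment for general integrands and for data with no point of continuity, both for equations \cite[Thm.~1.1]{Mey} and for systems \cite[Thm.~1.4]{Mey}. His proof starts from a description of the subdifferential of $\mathcal F$ in $L^2$, taken from \cite{Mey23} and phrased with the pairing of \cite{Anz83}. He estimates the resulting dual field in small curved caps and sums over a Morse covering by such caps. The three classes of scalar data and the vectorial case each require their own version of the argument.

The aim of this note is to derive both theorems directly from the minimality of $u$.

\subsection{Set-up and main results}
Two assumptions are in force throughout.

\begin{assumption}{A1}\label{A1}
$\Omega\subset\R^d$ is a bounded open Lipschitz set, $U\subset\de\Omega$ is relatively open and of class $C^2$, and $u_0\in L^1(\de\Omega,\R^n)$.
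\end{assumption}

\begin{assumption}{A2}\label{A2}
The integrand $f$ is continuous, convex in $\xi$, and satisfies \eqref{growth}. The function $f^\infty$ is continuous, and $\D_\xi f^\infty$ exists and is $C^1$ on $\overline\Omega\times(\R^{n\times d}\setminus\{0\})$. Outside a fixed ball $f(x,\cdot)$ is differentiable, and
\begin{equation}\label{almosthom}
f^\infty(x,\xi)-\D_\xi f(x,\xi):\xi\longrightarrow0\qquad\text{as }|\xi|\to\infty,
\end{equation}
uniformly for $x$ in a neighborhood of $U$.
\end{assumption}

We write $\dist$ for the distance to $\de\Omega$ and $N=\nabla\dist$. Near $U$ the field $N$ is $C^1$, and $N=-\nu$ on $U$.

\subsubsection{The scalar case $n=1$}
Here lower order terms are allowed, and the problem is
\begin{equation}\label{P}
\min\Big\{\mathcal F(v)+\int_\Omega gv+\frac\lambda2|v-h|^2\dx\ \Big|\ v\in BV(\Omega),\ \int_\Omega\lambda v^2\dx<\infty\Big\}.
\end{equation}
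Following \cite{JMN,Mey}, the mean curvature of $U$ with respect to $f$ is
\begin{equation}\label{H}
H=\min\Big(-\div\big[\D_\xi f^\infty(\cdot,N)\big],\ \div\big[\D_\xi f^\infty(\cdot,-N)\big]\Big).
\end{equation}

\begin{assumption}{A3}\label{A3}
$g\in L^d(\Omega)$, and every $y\in U$ satisfies
\[
g^*(y):=\lim_{t\searrow0}\esssup_{\Omega\cap B_t(y)}|g|<H(y).
\]
\end{assumption}

\begin{assumption}{A4}\label{A4}
$0\leq\lambda\in L^\infty(\Omega)$ and $h\in L^2(\Omega)$. In a neighborhood of $U$, either $\lambda=0$, or $h$ is $BV$ or continuous and has the boundary values $u_0$ on $U$.
\end{assumption}

\begin{assumption}{A5}\label{A5}
$u_0$ belongs to $BV(U)$, or to $C^0(U)$, or to $W^{\alpha,p}(U)$ with $\alpha\in(0,1)$, $p<\infty$ and $\alpha p>1$.
\end{assumption}

\begin{theorem}\label{T1}
Under \ref{A1}--\ref{A5}, every minimizer $u$ of \eqref{P} has trace $u_0$ on $U$.
\end{theorem}

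\subsubsection{The vectorial case $n\geq1$}
For systems there are no lower order terms, and we use Meyer's splitting condition. By his counterexample \cite[Thm.~1.6]{Mey} it cannot be omitted.

\begin{assumption}{B1}\label{B1}
$f$ is independent of $x$, and there are maps $\mu_1,\mu_2$ such that $\D f^\infty(a\otimes v)=\mu_1(a)\otimes\mu_2(v)$ for all nonzero $a\in\R^n$ and $v\in\R^d$.
\end{assumption}

\begin{assumption}{B2}\label{B2}
With $\sigma(v):=f^\infty(e_1\otimes v)$, we have $-\div[\D\sigma(N)]>0$ on $U$.
\end{assumption}

For $f^\infty=|\cdot|$, Assumption \ref{B1} holds and \ref{B2} says that $U$ has positive mean curvature.

\begin{theorem}\label{T2}
Assume \ref{A1}, \ref{A2}, \ref{B1}, \ref{B2} and $u_0\in BV(U,\R^n)$. Then every minimizer $u\in BV(\Omega,\R^n)$ of $\mathcal F$ has trace $u_0$ on $U$.
\end{theorem}

\subsection{Further discussion}
\subsubsection{Comparison of the assumptions}
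Theorems \ref{T1} and \ref{T2} contain Theorems 1.1 and 1.4 of \cite{Mey}. Three of our hypotheses are not literally among those made there, so we explain how they are related.

First, \cite{Mey} assumes that $f$ is $C^2$ in $\xi$ for large $|\xi|$ and that the left-hand side of
\[
|\xi|\int_{|\xi|}^\infty\D^2_\xi f(x,s\omega)[\omega,\omega]\dd s=f^\infty(x,\xi)-\D_\xi f(x,\xi):\xi,\qquad\omega=\xi/|\xi|,
\]
tends to zero uniformly. The identity holds because the derivative of the convex function $s\mapsto f(x,s\omega)$ tends to $f^\infty(x,\omega)$. This gives \eqref{almosthom}.

Second, for systems \cite{Mey} assumes that $\Omega$ is uniformly convex along $U$ (with $d\geq2$) and that $\D^2((f^\infty)^2)$ is positive definite. Then $\D^2(\sigma^2)$ has rank $d$, so $2\sigma\D^2\sigma=\D^2(\sigma^2)-2\D\sigma\otimes\D\sigma$ is nonzero. Thus $\D^2\sigma(N)$ is a nonzero positive semidefinite matrix, and it annihilates $N$ by homogeneity. As $-\D^2\dist$ is positive definite on $N^\perp$, we get $-\div[\D\sigma(N)]=-\D^2\sigma(N):\D^2\dist>0$, which is \ref{B2}.

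Third, in \ref{A2} we take $\D^2_\xi f^\infty$ to be jointly continuous. This makes $H$ continuous, as it is in \cite{Mey}. The scalar hypothesis of \cite{Mey} can also be read as requiring only boundedness and continuity in $\xi$, and Appendix \ref{app} covers that reading.

In the other direction, we do not need $u\in L^2$, and continuous data are allowed without the restriction $f=f^\infty$. For systems we also drop $u_0\in L^2$ and the last condition of \cite[Assumption B2]{Mey}. Meyer anticipated that the $L^2$-assumptions and this last condition might be removable. We make no claim about fractional data with $\alpha p\leq1$.

\subsubsection{Origin of the ideas}
From \cite{Mey} we take the plan of comparing a subgradient $z$ of $f$ with a field $\hat z$ built from $\D_\xi f^\infty$, of testing with the truncated difference between $u$ and an extension of the datum, and of recovering the trace from averages near the boundary. The observation that non-attainment forces $z$ towards $\hat z$ is also his, and our Lemma \ref{convex} is a qualitative, pointwise form of \cite[Lemmata 2.2 and 4.5\,b)]{Mey}. First variations of functionals on $BV$ were studied by Anzellotti \cite{Anz85}; we need only a one-sided inequality, which we prove. Lemma \ref{approx} uses thresholding of a Haar expansion, a standard device of nonlinear approximation \cite{DeV}.

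The simplification has three sources. A layer of fixed width and vanishing thickness replaces the caps and turns the estimate for $z-\hat z$ into a pointwise one. The remaining errors are not shown to be small, only to live away from the set where the datum is missed. Finally, all scalar data are reduced to $BV$ majorants.

\subsection{Organisation of the paper}
Section \ref{S2} collects textbook facts and states two elementary lemmata. Both theorems are proved in Section \ref{S3}, and the lemmata in Section \ref{S4}.

\section{Preliminaries and notation}\label{S2}

\subsection{The space \texorpdfstring{$BV$}{BV}}\label{S21}
Traces are denoted by the same letter as the function unless stated otherwise. For a matrix-valued measure $\mu$ we set $f^\infty(x,\mu)=f^\infty(x,\frac{\mathrm d\mu}{\mathrm d|\mu|})|\mu|$. This measure is subadditive in $\mu$, commutes with multiplication by nonnegative bounded Borel functions, and lies between $0$ and $C_1|\mu|$.

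We use the following facts from \cite[Ch.~3]{AFP} about a $BV$ function $v$ and a Lipschitz map $T$. The composition $T(v)$ is $BV$, and its trace is $T$ applied to the trace of $v$. We have $\nabla T(v)=\D T(v)\nabla v$ at almost every $x$ such that $T$ is differentiable at $v(x)$, and $\nabla v=0$ almost everywhere on $\{v=0\}$. If $v$ is scalar and $T:\R\to\R$ is nondecreasing and $1$-Lipschitz, the chain rule \cite[Thm.~3.99]{AFP} gives
\begin{equation}\label{chain}
\D(T(v))=\theta\,\D v\qquad\text{for a Borel function $\theta$ with }0\leq\theta\leq1.
\end{equation}
We also use the product rule and the Gauss--Green formula with a Lipschitz factor.

\subsection{Collars}\label{S22}
Let $x_0\in U$. Take a neighborhood $\Gamma\Subset U$ of $x_0$ in $\de\Omega$ which is a graph over an open cube in $\R^{d-1}$. Function spaces on $\Gamma$, and derivatives of functions on $\Gamma$, are defined through this chart. If $d=1$, then $\Gamma$ is a point and these derivatives are zero.

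For small $t_0$ the map $\Psi(y,t)=y-t\nu_y$ is a $C^1$-diffeomorphism of $\overline\Gamma\times[0,t_0]$ onto its image. There $\dist$ is $C^2$, $\dist(\Psi(y,t))=t$ and $N(\Psi(y,t))=-\nu_y$, see \cite[Sec.~14.6]{GT}. We call $V=\Psi(\Gamma\times(0,t_0))\subset\Omega$ a \emph{collar} and write $\pi(\Psi(y,t))=y$. Collars are always so small that $\overline V$ lies in the neighborhoods mentioned in our assumptions. The letter $C$ stands for constants depending only on $f$ and $V$.

If $b\in BV(\Gamma,\R^n)$, then $w=b\circ\pi$ has derivative $(\D b\otimes\mathcal L^1,0)$ in the coordinates $(y,t)$. Hence $w\in BV(V,\R^n)$, its trace on $\Gamma$ is $b$, and
\begin{equation}\label{ext}
|\nabla w|\leq C|\nabla b|\circ\pi,\qquad|\D^sw|\leq C\,\Psi_\#\big(|\D^sb|\otimes\mathcal L^1\big).
\end{equation}
For a function $v$ on $V$ and $\eps<t_0$, put $v^\eps(y,s)=v(\Psi(y,\eps s))$ on $\Gamma\times(0,1)$. Then
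\begin{equation}\label{rescale}
\frac1\eps\int_{V\cap\{\dist<\eps\}}v\dx=\int_0^1\!\!\int_\Gamma v^\eps J_\eps\dH\dd s,\qquad\text{where }J_\eps\to1\text{ uniformly}.
\end{equation}
If $v\in BV(V)$ or $v\in C^0(\overline V)$, then
\begin{equation}\label{trace}
v^\eps\longrightarrow v|_\Gamma\qquad\text{in }L^1(\Gamma\times(0,1)).
\end{equation}
For $v\in BV(V)$ this is the basic trace estimate, which bounds the $L^1$-distance by $C|\D v|(V\cap\{\dist<\eps\})$, see \cite[Ch.~2]{Giu}.

\subsection{Convex analysis}\label{S23}
Let
\[
\K_x=\{z\in\R^{n\times d}\mid z:\xi\leq f^\infty(x,\xi)\text{ for all }\xi\}\subset\overline{B_{C_1}(0)}.
\]
This set contains $0$ and all subgradients of $f(x,\cdot)$ and $f^\infty(x,\cdot)$, as one sees by following the subgradient inequality along rays. In particular $f(x,\cdot)$ is $C_1$-Lipschitz. By homogeneity, $\D_\xi f^\infty(x,P):P=f^\infty(x,P)$ for $P\neq0$. By \cite[Thm.~23.4]{Roc}, for any $\xi$ and $\Xi$ there is a $z\in\de_\xi f(x,\xi)$ with
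\begin{equation}\label{dirder}
\lim_{\tau\searrow0}\frac{f(x,\xi-\tau\Xi)-f(x,\xi)}\tau=-z:\Xi.
\end{equation}

\begin{lemma}\label{convex}
\textbf{a)} For every $\delta>0$ there is an $R_\delta>0$ such that
\[
(\hat z-z):\xi\leq\delta+R_\delta|\hat z-z|
\]
for all $x\in V$, $\xi\in\R^{n\times d}$, $z\in\de_\xi f(x,\xi)$ and $\hat z\in\K_x$.

\noindent\textbf{b)} Let $x_k\to x$ in $\overline\Omega$, $P_k\to P\neq0$ and $z_k\in\K_{x_k}$. If $f^\infty(x_k,P_k)-z_k:P_k\to0$, then $\D_\xi f^\infty(x_k,P_k)-z_k\to0$.
\end{lemma}

\subsection{Fractional Sobolev spaces}
On a cube $Q\subset\R^{d-1}$, the space $W^{\alpha,p}(Q)$ consists of the $v\in L^p(Q)$ with
\[
[v]_{\alpha,p}^p=\int_Q\int_Q\frac{|v(y)-v(y')|^p}{|y-y'|^{d-1+\alpha p}}\dd y\dd y'<\infty .
\]
Assumption \ref{A5} enters only through the next lemma.

\begin{lemma}\label{approx}
If \ref{A5} holds, then for every $\delta>0$ there is a $b\in BV(\Gamma)$ with $|u_0-b|\leq\delta$ almost everywhere on $\Gamma$.
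\end{lemma}

\section{Proof of the main theorems}\label{S3}

\subsection{The strategy}
Let $q$ measure the deviation of $u$ from an extension of the datum. We move $u$ in the direction $-q$ inside a layer of thickness $\eps$. After division by $\eps$, the curvature produces a gain of order $\int_\Gamma|q|$. Where the trace of $q$ is nonzero, the steep slope of the cutoff makes the competing absolutely continuous term vanish in the limit. The gain is then bounded by a measure which is singular to it, so it is zero.

\subsection{Preparations}
Fix a minimizer $u$ and a point $x_0\in U$. We treat two cases at once, and in each we define a function $\rho$ on $\R^n$ and a $C^1$ vector field $\zeta$ near $x_0$.

\smallskip
\noindent\textbf{Case (S):} \emph{$n=1$, \ref{A1}--\ref{A4} hold, and $u$ solves \eqref{P}.} Put $\rho(a)=|a|$ and $\zeta=\D_\xi f^\infty(\cdot,N)$. We call $a\in\R$ admissible if $a\geq0$.

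\smallskip
\noindent\textbf{Case (V):} \emph{the setting of Theorem \ref{T2}.} Put $\rho(a)=f^\infty(a\otimes e_1)/\sigma(e_1)$ and $\zeta=\D\sigma(N)$. All $a\in\R^n$ are admissible, and terms containing $g$ or $\lambda$ are read as zero. Since $(\mu_1(a)\cdot a)(\mu_2(v)\cdot v)=f^\infty(a\otimes v)>0$, we can move a constant factor between $\mu_1$ and $\mu_2$ so that $\mu_1(e_1)\cdot e_1=1$. Differentiating the definitions then gives first $\D\sigma=\mu_2$ and next $\D\rho=\mu_1$.

\smallskip
In both cases $\rho$ is Lipschitz, positively $1$-homogeneous, and positive and $C^1$ away from $0$, and
\begin{equation}\label{split}
\D_\xi f^\infty(x,a\otimes N)=\D\rho(a)\otimes\zeta\qquad\text{for admissible }a\neq0.
\end{equation}
By \ref{A3}, respectively \ref{B2}, and the continuity of $\div\zeta$, there are a collar $V$ at $x_0$ and a $c>0$ such that
\begin{equation}\label{curv}
ga-\rho(a)\div\zeta\geq c|a|\qquad\text{a.e.\ in $V$, for all admissible }a.
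\end{equation}
This collar is fixed from now on.

\begin{proposition}\label{main}
Let $b\in BV(\Gamma,\R^n)$ and $w=b\circ\pi$. In case (S), assume $b\geq u_0$ on $\Gamma$ and set $q=\min((u-w)_+,1)$. In case (V), assume $b=u_0$ on $\Gamma$ and set $q=u-w$. Then the trace $\bar q$ of $q$ on $\Gamma$ vanishes.
\end{proposition}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2} using the proposition]
Both statements are local, and Theorem \ref{T2} is case (V). For Theorem \ref{T1}, add $\delta$ to the function from Lemma \ref{approx} to get $b\in BV(\Gamma)$ with $u_0\leq b\leq u_0+2\delta$. Case (S) gives $u\leq b$ on $\Gamma$, and $\delta\searrow0$ gives $u\leq u_0$ there.

Now replace $u,u_0,g,h,f(x,\xi)$ by $-u,-u_0,-g,-h,f(x,-\xi)$. This exchanges the two entries in \eqref{H} and preserves minimality and all assumptions. Hence also $u\geq u_0$ near $x_0$.
\end{proof}

\subsection{Proof of Proposition \ref{main}}
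The values of $q$ are admissible. There are Borel functions $\theta,\theta_0$ with values in $[0,1]$ such that
\begin{equation}\label{theta}
\D q=\theta\,(\D u-\D w)\quad\text{in }V,\qquad\bar q=\theta_0\,(u-u_0)\quad\text{on }\Gamma.
\end{equation}
In case (V) both equal $1$. In case (S), use \eqref{chain} and $0\leq\bar q\leq(u-u_0)_+$.

Put $r=\|\lambda\|_{L^\infty(V)}(h-w)_+$. In case (S) we have $q\leq1$, and $u>w$ wherever $q\neq0$. Together with \ref{A4}, \eqref{trace} and $u_0\leq b$, this shows
\begin{equation}\label{r}
\lambda(h-u)q\leq r\qquad\text{and}\qquad r^\eps\to0\quad\text{in }L^1(\Gamma\times(0,1)).
\end{equation}
The comparison field is
\[
\hat z=\D_\xi f^\infty(x,q\otimes N)\quad\text{where }q\neq0,\qquad\hat z=0\quad\text{where }q=0.
\]
Note that $\hat z(x)\in\K_x$. The following form of the chain rule is proved in Section \ref{S4}.

\begin{lemma}\label{calib}
In $V$ we have $\zeta\cdot\nabla(\rho(q))=\hat z:\nabla q$ a.e., and $\zeta\cdot\D^s(\rho(q))\leq f^\infty(x,\D^sq)$.
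\end{lemma}

Fix $\phi\in C^1_c(\Gamma)$ with $0\leq\phi\leq1$. For $\eps<t_0$ define
\[
\eta=(\phi\circ\pi)\Big(1-\frac\dist\eps\Big)_+,\qquad\Xi=\nabla(\eta q)=\eta\nabla q+q\otimes\nabla\eta .
\]
Since $\eta$ vanishes near $\de V\setminus\Gamma$, the product $\eta q$ extends by zero to a $BV$ function on $\Omega$.

\medskip
\noindent\textbf{Step 1. The variation.}
For $0<\tau<1$ we compare $u$ with $u_\tau=u-\tau\eta q$. In case (S) this is allowed in \eqref{P} because $q$ is bounded.

By \eqref{theta}, $\D^su_\tau=(1-\tau\eta\theta)\D^su+\tau\eta\theta\,\D^sw$ in $V$. Using subadditivity twice, we find
\begin{align*}
f^\infty(x,\D^su_\tau)-f^\infty(x,\D^su)&\leq-\tau\eta\theta f^\infty(x,\D^su)+C_1\tau\eta|\D^sw|\\
&\leq-\tau\eta f^\infty(x,\D^sq)+2C_1\tau\eta|\D^sw|.
\end{align*}
On $\Gamma$ we have $(u_0-u_\tau)\otimes\nu=(1-\tau\phi\theta_0)(u-u_0)\otimes N$. So the boundary integrand decreases by exactly $\tau\phi f^\infty(x,\bar q\otimes N)$.

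At almost every $x$, choose $z(x)\in\de_\xi f(x,\nabla u(x))$ as in \eqref{dirder} for the direction $\Xi(x)$. The function $z:\Xi$ is a limit of difference quotients bounded by $C_1|\Xi|$. It is therefore measurable, and dominated convergence applies. No measurability of $z$ itself is needed, since it is only ever integrated in this combination.

The energy of $u_\tau$ is at least that of $u$. Divide the difference by $\tau$ and let $\tau\searrow0$. The lower order terms contribute $-\int_V(g+\lambda(u-h))\eta q\dx$, and with \eqref{r} we obtain
\begin{multline}\label{var}
\int_Vz:\Xi\dx+\int_V\eta f^\infty(x,\D^sq)+\int_\Gamma\phi f^\infty(x,\bar q\otimes N)\dH+\int_V\eta gq\dx\\
\leq C\int_V\eta\dd|\D^sw|+\int_V\eta r\dx.
\end{multline}

\noindent\textbf{Step 2. Integration by parts.}
The Gauss--Green formula for $\eta\rho(q)$ and $\zeta$ reads
\[
-\int_V\eta\rho(q)\div\zeta\dx=\int_V\zeta\cdot\D(\eta\rho(q))+\int_\Gamma\phi\rho(\bar q)\,\zeta\cdot N\dH.
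\]
From \eqref{split} and $\D\rho(a)\cdot a=\rho(a)$ we get $\rho(q)\,\zeta\cdot\nabla\eta=\hat z:(q\otimes\nabla\eta)$ and $\rho(\bar q)\,\zeta\cdot N=f^\infty(x,\bar q\otimes N)$. Lemma \ref{calib} now yields
\[
-\int_V\eta\rho(q)\div\zeta\dx\leq\int_V\hat z:\Xi\dx+\int_V\eta f^\infty(x,\D^sq)+\int_\Gamma\phi f^\infty(x,\bar q\otimes N)\dH.
\]
When this is added to \eqref{var}, the terms containing $f^\infty$ cancel. With $I=(\hat z-z):\Xi$ we are left with
\begin{equation}\label{key}
\int_V\eta\,\big(gq-\rho(q)\div\zeta\big)\dx\leq\int_VI\dx+C\int_V\eta\dd|\D^sw|+\int_V\eta r\dx.
\end{equation}

\noindent\textbf{Step 3. The pointwise limit of $I$.}
Outside the layer $\{\dist<\eps\}$ we have $I=0$ a.e. Inside it, omitting compositions with $\pi$,
\[
\Xi=\eta\theta\nabla u-\eta\theta\nabla w+\Big(1-\frac\dist\eps\Big)q\otimes\nabla(\phi\circ\pi)-\frac\phi\eps\,q\otimes N.
\]
The last summand has a favorable sign, because $z\in\K_x$ gives
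\[
G:=(\hat z-z):(q\otimes N)=f^\infty(x,q\otimes N)-z:(q\otimes N)\geq0.
\]
Apply Lemma \ref{convex} a) to the first summand and \eqref{ext} to the second, and recall that $0\leq\eta\theta\leq\phi$. Almost everywhere in the layer, and for all $\delta>0$, this gives
\begin{equation}\label{point}
I+\frac\phi\eps\,G\leq\delta\phi+|\hat z-z|\,\big(R_\delta\phi+C\phi|\nabla b|+C|\nabla\phi||q|\big).
\end{equation}

By \eqref{trace} there is a sequence $\eps_k\searrow0$ such that $q_k:=q^{\eps_k}$ converges to $\bar q$ almost everywhere on $\Gamma\times(0,1)$ and $\sup_k|q_k|$ is integrable. Let $I_k,G_k,z_k,\hat z_k$ be the quantities above for $\eps=\eps_k$, rescaled in the same way. Since $|\hat z-z|\leq2C_1$, the choice $\delta=1$ in \eqref{point} shows
\begin{equation}\label{dom}
I_k\leq C\phi(1+|\nabla b|)+C|\nabla\phi||q_k|.
\end{equation}
We claim that at almost every $(y,s)\in\Gamma\times(0,1)$,
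\begin{equation}\label{limsup}
\limsup_{k\to\infty}\,(I_k)_+\leq C\phi\,(1+|\nabla b|)\,\mathbf 1_{\{\bar q=0\}}.
\end{equation}
If $\bar q(y)=0$, this follows from \eqref{dom}. It also follows if $\phi(y)=0$, since then $\nabla\phi(y)=0$.

Suppose that $\bar q(y)\neq0$ and $\phi(y)>0$. Only the indices with $I_k(y,s)\geq0$ matter, so we pass to those. The right-hand side of \eqref{point} is bounded in $k$ at our point, hence $G_k=O(\eps_k)$. Lemma \ref{convex} b), with $x_k=\Psi(y,\eps_ks)$ and $P_k=q_k\otimes N(y)$, gives $\hat z_k-z_k\to0$. A second use of \eqref{point} shows $\limsup I_k\leq\delta$ for every $\delta>0$. This proves \eqref{limsup}.

\medskip
\noindent\textbf{Step 4. Conclusion.}
Divide \eqref{key} by $\eps=\eps_k$, rescale with \eqref{rescale}, and let $k\to\infty$. By \eqref{curv} and \eqref{trace}, the lower limit of the left-hand side is at least $\frac c2\int_\Gamma\phi|\bar q|\dH$.

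On the right, \eqref{dom} gives an integrable majorant for $(I_k)_+$, so Fatou's lemma and \eqref{limsup} control the first term. The second term is at most $C\int_\Gamma\phi\dd|\D^sb|$ by \eqref{ext}. The third tends to zero by \eqref{r}. Altogether,
\[
\frac c2\int_\Gamma\phi|\bar q|\dH\leq C\int_{\{\bar q=0\}}\phi\,(1+|\nabla b|)\dH+C\int_\Gamma\phi\dd|\D^sb|.
\]
The constants do not depend on $\phi$, so this is an inequality between measures on $\Gamma$. Let $Z$ be an $\mathcal H^{d-1}$-null set carrying $\D^sb$. The measure on the right vanishes on $\{\bar q\neq0\}\setminus Z$, while the one on the left is concentrated there. Hence $\bar q=0$ almost everywhere.\qed

\section{Proofs of the technical lemmata}\label{S4}

\subsection{Proof of Lemma \ref{convex}}
\textbf{a)} Choose $R_\delta$ so that, for $|\xi|>R_\delta$ and $x\in V$, the function $f(x,\cdot)$ is differentiable at $\xi$ and the expression in \eqref{almosthom} is at most $\delta$. For such $\xi$ we have $(\hat z-z):\xi\leq f^\infty(x,\xi)-\D_\xi f(x,\xi):\xi\leq\delta$. For the other $\xi$, use the Cauchy--Schwarz inequality.

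\textbf{b)} Any accumulation point $z$ of the bounded sequence $z_k$ satisfies $z:\xi\leq f^\infty(x,\xi)$ for all $\xi$, with equality at $\xi=P$. Therefore $z=\D_\xi f^\infty(x,P)$, which is also the limit of $\D_\xi f^\infty(x_k,P_k)$.\qed

\subsection{Proof of Lemma \ref{approx}}
There is nothing to prove if $d=1$ or $u_0\in BV(U)$, and a continuous function on $\overline\Gamma$ is a uniform limit of $C^1$ functions. In the remaining case we identify $\Gamma$ with the unit cube $Q\subset\R^{d-1}$.

Let $E_j$ be the function obtained by averaging $u_0$ over the dyadic cubes of side $2^{-j}$, and let $\Delta_j=E_j-E_{j-1}$. By Lebesgue's differentiation theorem, $u_0=E_0+\sum_{j\geq1}\Delta_j$ almost everywhere. If $S$ is a cube of side $2^{-j}$ with parent $S'$, Jensen's inequality gives
\[
\int_S|\Delta_j|^p\dd y\leq\frac1{|S'|}\int_S\int_{S'}|u_0(y)-u_0(y')|^p\dd y'\dd y.
\]
Summing over $S$ yields $\|\Delta_j\|_{L^p}^p\lesssim2^{-j\alpha p}[u_0]^p_{\alpha,p}$, with a constant independent of $j$.

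Set $\delta_j=\delta/(2j^2)$ and keep only the large increments:
\[
b=E_0+\sum_{j\geq1}b_j,\qquad b_j=\Delta_j\mathbf 1_{\{|\Delta_j|>\delta_j\}}.
\]
Since $b_j$ is constant on the dyadic cubes of side $2^{-j}$,
\[
\|b_j\|_{BV(Q)}\lesssim2^j\|b_j\|_{L^1}\leq2^j\delta_j^{1-p}\|\Delta_j\|^p_{L^p}\lesssim\delta^{1-p}j^{2(p-1)}2^{j(1-\alpha p)}[u_0]_{\alpha,p}^p.
\]
This is summable because $\alpha p>1$, so $b\in BV(Q)$. Moreover $|u_0-b|\leq\sum_j\delta_j\leq\delta$ almost everywhere.\qed

\subsection{Proof of Lemma \ref{calib}}
Almost everywhere on $\{q\neq0\}$ we have $\zeta\cdot\nabla(\rho(q))=(\D\rho(q)\otimes\zeta):\nabla q=\hat z:\nabla q$ by \eqref{split}. Almost everywhere on $\{q=0\}$ both sides vanish. This proves the identity.

In case (S) the inequality holds because $\rho(q)=q$ and $\zeta(x)\in\K_x$. In case (V), let $\kappa_j$ be standard mollifiers. The computation just made applies to $q*\kappa_j$ as well. Together with $\D f^\infty(P):\xi\leq f^\infty(\xi)$ and Jensen's inequality, it gives, locally in $V$,
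\[
\zeta\cdot\nabla\big(\rho(q*\kappa_j)\big)\leq f^\infty\big(\nabla(q*\kappa_j)\big)\leq f^\infty(\D q)*\kappa_j.
\]
As $\zeta$ is $C^1$, we may pass to the limit in distributions and get $\zeta\cdot\D(\rho(q))\leq f^\infty(\D q)$ as measures. Taking singular parts finishes the proof.\qed

\appendix
\section{Second derivatives which are discontinuous in \texorpdfstring{$x$}{x}}\label{app}

Let $n=1$. Suppose that $\D_\xi f^\infty$ and $\D_x\D_\xi f^\infty$ are jointly continuous for $\xi\neq0$, while $\D_\xi^2f^\infty$ is only continuous in $\xi$ and bounded on $\overline\Omega\times\{|\xi|=1\}$. We check that Theorem \ref{T1} remains true. The field $\zeta$ is still differentiable and Lipschitz, which is enough for Steps 1--3. Only \eqref{curv}, used in Step 4, may fail.

Take a collar on which $g$ is bounded. In the coordinates $(y,t)$ the derivative $\de_t\zeta$ is continuous, because $N$ does not depend on $t$. The functions $\zeta(\cdot,t)$ are uniformly Lipschitz and converge uniformly to $\zeta(\cdot,0)$, so their $y$-derivatives converge weakly$^*$. Hence $(\div\zeta)^\eps$ converges weakly$^*$ in $L^\infty(\Gamma\times(0,1))$ to $(\div\zeta)|_\Gamma\leq-H$.

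We also have $\limsup_k|g^{\eps_k}|\leq g^*$ almost everywhere, and $0\leq q_k\to\bar q$ almost everywhere with an integrable majorant. So the left-hand side of \eqref{key}, divided by $\eps_k$, has lower limit at least
\[
\frac12\int_\Gamma\phi\,(H-g^*)\,\bar q\dH .
\]
Since $H-g^*>0$ by \ref{A3}, Step 4 goes through with this weight in place of $c$.

\end{document}
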